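\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}} \def\K{\mathbb{K}} \def\N{\mathbb{N}}
\def\R{\mathbb{R}} \def\Z{\mathbb{Z}}
\def\cC{\mathcal{C}} \def\cE{\mathcal{E}}
\def\fM{\mathfrak{M}} \def\fS{\mathfrak{S}} \def\fQ{\mathfrak{Q}}
\def\al{\alpha} \def\be{\beta} \def\ga{\gamma} \def\de{\delta}
\def\ep{\varepsilon} \def\io{\iota} \def\ka{\kappa} \def\rh{\rho}
\def\si{\sigma} \def\ta{\tau} \def\vh{\varphi}
\def\Ga{\Gamma} \def\De{\Delta} \def\Ph{\Phi} \def\Om{\Omega}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
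\DeclareMathOperator{\dist}{dist}

\title[Joris's theorem for real exponents]
{Joris's theorem for real exponents:\\ small divisors and non-analytic germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Joris's theorem recovers the smoothness of a function from that of two coprime powers.
We determine, for $C^\infty$ and for every admissible non-quasianalytic ultradifferentiable
class $\cC$, exactly which real powers of a nonnegative function are forced into $\cC$
by a given finite set of real powers, and likewise for monomials in several functions.
The answer is a small divisor condition which depends on the class.
If $\theta$ is irrational and $f$, $f^\theta$ are smooth, then all positive powers of $f$ are smooth;
in a Gevrey class this is true if and only if $\dist(k\theta,\Z)$ decays at most exponentially.
We then characterize the curve germs $\Ph$, with ultradifferentiable coefficients and
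real exponents, for which $\Ph\circ f\in\cC$ implies $f\in\cC$.
In particular, the criterion of Nenning, Rainer, and Schindl for analytic $\Ph$ holds,
without loss of regularity, for $\Ph$ of class $\cC$.
In the smooth case we also treat curves definable in arbitrary o-minimal structures.
\end{abstract}

\maketitle

\section{Introduction}

Joris \cite{Joris} proved that a function is smooth if two consecutive powers of it are smooth,
and he asked which other maps $\Ph$ share with $t\mapsto(t^j,t^{j+1})$ the property
\begin{equation}\label{eq:P}
  \Ph\circ f\in\cC \implies f\in\cC
\end{equation}
for $\cC=C^\infty$; cf.\ \cite{AM}. After work of Duncan, Krantz, and Parks \cite{DKP},
Joris and Preissmann \cite{JP} answered the question for smooth curve germs $\Ph$ and continuous $f$:
if the first component of $\Ph$ is a power of $t$, the exponents in the Taylor series of $\Ph$ must be coprime.
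Thilliez \cite{Thilliez} extended Joris's theorem to Denjoy--Carleman classes, and
Nenning, Rainer, and Schindl \cite{NRS1,NRS2} extended it to all admissible ultradifferentiable
classes in all dimensions. In \cite{NRS2} the coprimality criterion was also obtained for these classes,
but only for \emph{analytic} $\Ph$. If $\Ph$ is merely of class $\cC$, that method loses regularity
\cite[Remark 4.4]{NRS2}.

All these results concern integer exponents, and their proofs rest on algebraic relations such as
$(f^2)^3=(f^3)^2$. No such relation links $f$ to an irrational power of $f$.
The closest results known to us are Rainer's example \cite{Rainer} of an irrational cusp at whose
tip every smooth curve is flat, and the conditions on the derivatives of a nonnegative function which ensure
regularity of its powers in \cite{RSH,KS}.

Here we solve the problem for real exponents. For $\cC=C^\infty$ it turns out that the set of $\al>0$
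with $f^\al\in\cC$ is always the positive part of a \emph{closed} subgroup of $\R$.
For ultradifferentiable classes it is the positive part of a subgroup which need not be closed, and
whether a limit exponent is attained is decided by small divisors. We find the exact condition for each
non-quasianalytic class. We then show that a nonlinear condition $\Ph\circ f\in\cC$ splits into the
monomial conditions given by the expansion of $\Ph$. This settles the case left open in \cite{NRS2}
and gives a characterization of \eqref{eq:P} for germs with real exponents.

The classes and the arithmetic condition are introduced in Sections \ref{sec:classes} and
\ref{sec:arith}, and the results are stated in Section \ref{sec:results}.
Section \ref{sec:proof} contains the proofs for monomials. General germs are treated in
Section \ref{sec:germs} and o-minimal curves in Section \ref{sec:omin}.

\subsection{Ultradifferentiable classes}\label{sec:classes}

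We use $\N=\{0,1,\dots\}$. For a positive sequence $a=(a_k)_{k\in\N}$ with $a_k^{1/k}\to\infty$ and $t>0$ let
$h_a(t):=\min_k a_kt^k$. Let $\ol\Ga_a(t)$ be the least $k$ attaining this minimum, and
$\ul\Ga_a(t)$ the least $k$ with $a_{k+1}t\ge a_k$.

Let $\fM$ be a family of log-convex sequences $M$ with $M_0=1\le M_1$, totally ordered pointwise,
such that $M^*_k:=M_k/k!$ satisfies $(M_k^*)^{1/k}\to\infty$. Consider the relations
\begin{align}
  &\exists C\ge1\ \forall t>0:\ \ol\Ga_{N^*}(Ct)\le\ul\Ga_{M^*}(t), \label{eq:adm1}\\
  &\exists C\ge1\ \forall j,k:\ M_{j+k}\le C^{j+k}N_jN_k. \label{eq:adm2}
\end{align}
Following \cite{NRS2}, the weight matrix $\fM$ is \emph{R-admissible} if, for every $M\in\fM$, each of them
holds for some $N\in\fM$, and \emph{B-admissible} if, for every $N\in\fM$, each of them holds for some $M\in\fM$.

By an \emph{admissible class} $\cC$ we mean $C^\infty$, or the Roumieu class $\cE^{\{\fM\}}$ of an
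R-admissible $\fM$, or the Beurling class $\cE^{(\fM)}$ of a B-admissible $\fM$. They can be defined together.
A sequence $(a_k)$ in $[0,\infty)$ is called \emph{$\cC$-bounded}
\begin{itemize}
\item always, if $\cC=C^\infty$;
\item if $a_k=O(\rh^kM_k^*)$ for some $M\in\fM$ and some $\rh>0$, in the Roumieu case;
\item if $a_k=O(\rh^kM_k^*)$ for all $M\in\fM$ and all $\rh>0$, in the Beurling case.
\end{itemize}
A smooth function $y$ on an open set $U\subseteq\R^d$ is of class $\cC$ if, for each compact $K\subseteq U$,
the sequence $\sup\{|d_v^ky(x)|/k!:x\in K,\ |v|=1\}$ is $\cC$-bounded; here $d_v$ is the directional derivative.
The class is \emph{quasianalytic} if it contains no nonzero flat germ.

The Gevrey classes of order $s>1$ (of either type) are given by the single sequence $M_k=k!^s$.
We also use $\cE^{\{\fQ\}}$, where $\fQ:=\{(k!\,e^{ak^2})_k:a>0\}$.

\subsection{The arithmetic condition}\label{sec:arith}

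A \emph{weight} is a log-convex sequence $m$ with $m_0=1\le m_1$ and $m_k^{1/k}\to\infty$.
Let $\fS$ be the set of $\cC$-bounded weights. A function $\de(\ep)\ge0$ is \emph{negligible}
if there is $m\in\fS$ such that $\de(\ep)\le h_m(\ep)$ for all small $\ep>0$.
For $C^\infty$ this means $\de=O(\ep^k)$ for all $k$. For $s\ge0$ put
\[
  h_m(\ep,s):=\min\{m_k\ep^k:0\le k\le\lceil s\rceil\}.
\]

Let $A\subseteq[0,\infty)^r\setminus\{0\}$ be finite and nonempty, and let
\begin{equation}\label{eq:beta}
  \be=\sum_{\al\in A}b_\al\al\quad\text{with all } b_\al>0 .
\end{equation}
In the main case $r=1$, every $\be>0$ is of this form. For $\xi\in\R^r$ set
\[
  |\xi|_A:=\max_{\al\in A}|\al\cdot\xi|,\qquad d_A(\xi):=\max_{\al\in A}\dist(\al\cdot\xi,\N),
\]
and write $\|u\|:=\dist(u,\Z)$ for $u\in\R$.

\begin{definition*}
We say that $\be$ is \emph{$\cC$-subordinate} to $A$ if, for every $m\in\fS$, the function
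\[
  \De_m(\ep):=\sup\big\{h_m(\ep,|\xi|_A)\,\|\be\cdot\xi\| : \xi\in\R^r,\ d_A(\xi)\le h_m(\ep)\big\}
\]
is negligible.
\end{definition*}

This holds trivially if $\be$ lies in the group $\Z A$ generated by $A$, since then $\|\be\cdot\xi\|\le Cd_A(\xi)$.

\subsection{Main results}\label{sec:results}

We write $f^\al=f_1^{\al_1}\cdots f_r^{\al_r}$, with $0^0=1$.

\begin{theorem}\label{thm:main}
Let $\cC$ be an admissible class and let $A$, $\be$ be as in \eqref{eq:beta}.
\begin{enumerate}
\item Suppose that $\be$ is $\cC$-subordinate to $A$. If $U\subseteq\R^d$ is open and $f:U\to[0,\infty)^r$ is any map
with $f^\al\in\cC$ for all $\al\in A$, then $f^\be\in\cC$.
\item Suppose that $\be$ is not $\cC$-subordinate to $A$ and that $\cC$ is not quasianalytic.
Then there is a map $f:\R\to[0,\infty)^r$ with $f(0)=0$ and $f^\al\in\cC$ for all $\al\in A$,
such that $f^\be$ is not of class $\cC$ on any neighborhood of $0$.
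\end{enumerate}
\end{theorem}

For concrete classes the condition is explicit.

\begin{proposition}\label{prop:explicit}
Consider, for $\nu=1,2$, the conditions
\begin{gather}
  d_A(\xi)=0\implies\|\be\cdot\xi\|=0, \tag{K}\\
  \exists C\ge1\ \forall\xi\in\R^r:\ \|\be\cdot\xi\|^C\le C^{1+|\xi|_A^\nu}\,d_A(\xi). \tag{L$_\nu$}
\end{gather}
For every admissible class, $(\mathrm L_1)$ implies $\cC$-subordination, which implies $(\mathrm K)$.
Moreover, $\cC$-subordination is equivalent to $(\mathrm K)$ for $C^\infty$, to $(\mathrm L_1)$ for the Gevrey classes
of either type, and to $(\mathrm L_2)$ for $\cE^{\{\fQ\}}$.
\end{proposition}

For $r=1$, condition (K) says that $\be$ lies in the closure $\ol{\Z A}$.

\begin{corollary}\label{cor:powers}
For any function $f\ge0$ on an open set, $\{\al>0:f^\al\in C^\infty\}$ is empty, of the form
$\{a,2a,3a,\dots\}$, or equal to $(0,\infty)$. For irrational $\theta>0$ the implication
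\[
  f\ge0,\quad f,f^\theta\in\cC\implies f^\be\in\cC\ \text{ for all }\be>0
\]
is always true in $C^\infty$. It is true in a Gevrey class if and only if $\|k\theta\|\ge e^{-Ck}$,
and in $\cE^{\{\fQ\}}$ if and only if $\|k\theta\|\ge e^{-Ck^2}$, for some $C$ and all integers $k\ge1$.
\end{corollary}

Next we consider two kinds of germs $\Ph=(\Ph_1,\dots,\Ph_n)$ with $\Ph(0)=0$.
As in \cite{JP,NRS2}, we assume that $\Ph_1(t)=t^p$ for a positive integer $p$.
\begin{itemize}
\item[(a)] $\Ph:(\K,0)\to(\K^n,0)$ is of class $\cC$, where $\K$ is $\R$ or $\C$. If $\K=\C$, the Taylor series of $\Ph$
at $0$ does not involve $\ol t$. The functions $f$ take values in $\K$.
\item[(b)] $\Ph(t)=\sum_it^{\theta_i}\Psi_i(t)$ for $t\ge0$ is a finite sum, with real $\theta_i\ge0$ and germs
$\Psi_i:(\R,0)\to\C^n$ of class $\cC$. The functions $f$ take values in $[0,\infty)$.
\end{itemize}
In both cases $\Ph$ has a formal expansion $\sum_{\ga\in S}a_\ga t^\ga$ with all $a_\ga\ne0$. We call $S\subseteq(0,\infty)$
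its \emph{support}. We say that $\Ph$ \emph{detects} $\cC$ if \eqref{eq:P} holds for all $d$ and all continuous germs $f$
at $0\in\R^d$ with $f(0)=0$.

\begin{theorem}\label{thm:germs}
Let $\cC$ be an admissible class.
\begin{enumerate}
\item A germ of type \textup{(a)} detects $\cC$ if and only if $\gcd S=1$.
\item Let $\Ph$ be of type \textup{(b)} and let $A\subseteq S$ be finite with $\Z A=\Z S$.
If $\cC$ is not quasianalytic, then $\Ph$ detects $\cC$ if and only if $1$ is $\cC$-subordinate to $A$.
If $\cC$ is quasianalytic or $\cC=C^\infty$, then $\Ph$ detects $\cC$ if and only if $1\in\ol{\Z S}$.
\end{enumerate}
\end{theorem}

For example, $(t^2,t^{2\theta})$ detects $C^\infty$ for every irrational $\theta>0$, and it detects all admissible
classes for almost every $\theta$. It detects no Gevrey class if $\theta=\sum_j3^{-n_j}$ with $n_1=1$ and
$n_{j+1}=j3^{n_j}$; take $\xi=3^{n_j}/2$ in $(\mathrm L_1)$.

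\section{Proof}\label{sec:proof}

We replace the functions $f^\al$ by holomorphic approximants on small complex discs. Their logarithmic derivatives
almost satisfy linear relations. By the argument principle, the numbers of zeros in each cluster of zeros are then
close to the numbers $\al\cdot\xi$ for some $\xi$, and $\|\be\cdot\xi\|$ measures the monodromy of $f^\be$ around
the cluster.

The use of holomorphic approximation, and the $\ol\partial$-correction in Step 4 below, come from a proof of Joris's theorem
posted on MathOverflow by the user fedja and developed in \cite{Thilliez}. Working uniformly along all lines is the idea of
\cite{NRS2}.

\subsection{Preliminaries}

Geometric sequences are $\cC$-bounded. The $\cC$-bounded sequences are stable under sums and, by \eqref{eq:adm2}, under passing
from $a_k$ to $C^ka_k$, $a_{k+1}$, or $a_{2k}^{1/2}$. The set $\fS$ is stable under finite maxima.
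A weight $m$ is increasing and $\Ga_m:=\ol\Ga_m=\ul\Ga_m$. The sequence $m_k\ep^k$ decreases for
$k\le\Ga_m(\ep)$ and increases afterwards. Since $m_jm_k\le m_{j+k}$,
\begin{equation}\label{eq:square}
  h_m(\ep,k)^2\le h_m(\ep,2k),\qquad k\in\N .
\end{equation}

\begin{lemma}\label{lem:weights}
Every $\cC$-bounded sequence $(a_k)$ is $O(m_k)$ for some $m\in\fS$.
\end{lemma}

\begin{proof}
For $C^\infty$ choose the quotients $m_{k+1}/m_k$ increasing and large enough.

Suppose that $M,N$ satisfy \eqref{eq:adm1}. Let $\tilde m$ be the weight with
$\tilde m_{k+1}/\tilde m_k=\max_{i\le k}M^*_{i+1}/M^*_i$. Then $M^*\le\tilde m$ and $\Ga_{\tilde m}=\ul\Ga_{M^*}$.
Since $\log h_a(t)=-\int_t^\infty\ol\Ga_a(s)\,ds/s$ whenever $a_0=1$, we get $h_{\tilde m}(t)\le h_{N^*}(Ct)$. Hence
\begin{equation}\label{eq:sandwich}
  M_k^*\le\tilde m_k=\sup_{t>0}t^{-k}h_{\tilde m}(t)\le C^kN_k^* .
\end{equation}
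This settles the Roumieu case.

The ordered set $\fM$ embeds in $\R$ by $M\mapsto\sum2^{-k}\arctan M_k$, so it has countable cofinal and coinitial subsets.
In the Beurling case, \eqref{eq:sandwich} therefore gives log-convex sequences $u^{(1)}\ge u^{(2)}\ge\cdots$
with $u_0^{(l)}=1$ and $(u^{(l)}_k)^{1/k}\to\infty$, such that a sequence is $\cC$-bounded if and only if it is
$O(u_k^{(l)})$, or equivalently $o(u_k^{(l)})$, for every $l$. Let $l(k)\to\infty$ so slowly that $a_k\le u_k^{(l(k))}$ for large $k$
and $(u_k^{(l(k))})^{1/k}\to\infty$. Let $T^{(k)}\le u^{(l(k))}$ be a geometric sequence which agrees with $u^{(l(k))}$ at
the index $k$. Then $m:=\max\{1,\sup_kT^{(k)}\}$ is a weight and $a_k=O(m_k)$. It is $\cC$-bounded because, for each $l$,
all but finitely many $T^{(k)}$ lie below $u^{(l)}$.
\end{proof}

\begin{lemma}\label{lem:negl}
\textup{(i)} A bounded function $\de\ge0$ on $(0,1]$ is negligible if and only if the sequence $\sup_\ep\ep^{-k}\de(\ep)$ is finite and
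$\cC$-bounded. Sums of negligible functions are negligible, and so is $C\ep^{-C}\de(C\ep)^c$ if $\de$ is negligible and $c,C>0$.

\textup{(ii)} If $\De$ is not negligible, there is a sequence $\ep_j\to0$ such that, for every negligible $\de$, we have
$\De(\ep_j)>\de(\ep_j)$ for all large $j$.
\end{lemma}

\begin{proof}
(i) The first assertion follows from Lemma \ref{lem:weights} and from $Ch_m(\ep)\le h_m(C\ep)$, which holds for $C\ge1$ and small $\ep$.
The others follow from the stability properties of $\cC$-bounded sequences.

(ii) In the Roumieu case $\fS$ has an increasing cofinal sequence $m^{(j)}$; choose $\ep_j\to0$ with $\De(\ep_j)>h_{m^{(j)}}(\ep_j)$.
In the other two cases, (i) gives a function $H$, of the form $\ep^k$ or $h_{u^{(l)}}(\ep)$ respectively, such that
$\De(\ep_j)\ge H(\ep_j)$ along some sequence $\ep_j\to0$. Every negligible function is $O(\ep H(\ep))$.
\end{proof}

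\subsection{Holomorphic approximation on small discs}

Let $D_\rh:=\{z\in\C:|z|<\rh\}$. Let $y$ be a function defined near a compact set $K\subseteq\R^d$.
A \emph{probe} is a triple $\io=(x,v,\ep)$ with $x\in K$, $|v|=1$, and $\ep>0$ small. We put
\[
  y_\io(t):=y(x+\ep tv),\qquad -1\le t\le1 .
\]
All constants and all negligible bounds below are independent of the probe, and estimates are claimed only for sufficiently small $\ep$.

A family of functions $(y_\io)$ on $[-1,1]$, indexed by some set of probes, is \emph{approximable} if there are
$\rh\in(0,1]$ and uniformly bounded holomorphic functions $Y_\io$ on $D_\rh$ such that $|y_\io-Y_\io|$ has a negligible bound on $(-\rh,\rh)$.
Approximable families form an algebra. For continuous families, approximability is preserved by taking primitives with bounded values at $0$.
By the two-constants theorem and Lemma \ref{lem:negl}, a uniformly bounded family of holomorphic functions on $D_\rh$ which is negligible on
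$(-\rh,\rh)$ is negligible on $D_{\rh/2}$.

The next lemma is a localized form of \cite[Theorem 2.3]{NRS2}.

\begin{lemma}\label{lem:approx}
\textup{(i)} Let $y\in\cC$. Choose $m\in\fS$ with $|d_v^ky|\le C\,k!\,8^{-k}m_k$ near $K$, and let $Y_\io$ be the Taylor polynomial of
$y_\io$ at $0$ of degree $<\Ga_m(\ep)$. Then $|y_\io-Y_\io|\le Ch_m(\ep)$ on $[-1,1]$, and the $j$-th coefficient of $Y_\io$ has modulus at most
$C8^{-j}h_m(\ep,j)$. If $Y_\io$ has at least $k$ zeros in $D_1$, then $|Y_\io|\le2Ch_m(\ep,k)$ on $D_1$.

\textup{(ii)} If $y$ is continuous and the family $(y_\io)$, taken over all probes, is approximable, then $y$ is of class $\cC$ in the interior of $K$.
\end{lemma}

\begin{proof}
(i) The first two assertions follow from Taylor's formula. By the remainder formula for Hermite interpolation at $k$ zeros,
\[
  \sup_{D_1}|Y_\io|\le\frac{2^k}{k!}\sup_{D_1}|Y_\io^{(k)}|\le2^k\sum_{j\ge k}\binom jkC8^{-j}h_m(\ep,k)\le2Ch_m(\ep,k).
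\]

(ii) Fix $x,v$ and put $P_\ep(z):=Y_{(x,v,\ep)}(z/\ep)$. By the two-constants theorem there are $m\in\fS$ and $\ep_0>0$ such that
$|P_\ep-P_{2\ep}|\le\ep h_m(\ep)$ on $D_{\rh\ep/2}$ for $\ep\le\ep_0$. The Cauchy estimates give
$|P_\ep^{(k)}-P_{2\ep}^{(k)}|\le k!\,(4/\rh)^km_k\,\ep$ on $D_{\rh\ep/4}$. Summing over $\ep,2\ep,4\ep,\dots$ we obtain
$|P_\ep^{(k)}|\le k!\,a_k$ on $D_{\rh\ep/4}$, with a $\cC$-bounded sequence $(a_k)$ independent of $x,v,\ep$.
Taking $\ep=8ks/\rh$, we see that the $k$-th difference of $y$ at $x$ with step $sv$ is bounded by $k!\,a_ks^k+o(s^k)$ as $s\to0$,
uniformly in $x\in K$. So the distribution $d_v^ky$ is a function bounded by $k!\,a_k$ in the interior of $K$.
By polarization all partial derivatives of $y$ are bounded there. Thus $y$ is smooth, and of class $\cC$.
\end{proof}

We also need a standard minimum modulus estimate.

\begin{lemma}\label{lem:circle}
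There is an absolute constant $\ka>0$ with the following property. Let $B$ be holomorphic on $D_8$ with $|B|\le1$, and let $0<\ta<1/16$.
Either $|B|\le\ta^\ka$ on $D_1$, or there is $R\in[1,2]$ such that $|B|>4\ta$ on $\partial D_R$ and $B$ has at most $\log(1/\ta)$ zeros in $D_R$.
\end{lemma}

\begin{proof}
Suppose that $|B|>\si:=\ta^\ka$ somewhere in $D_1$. By Jensen's formula $B$ has $n\le C\log(1/\si)$ zeros $z_i$ in $D_3$.
The quotient of $B$ by their Blaschke product for $D_3$ has modulus at least $\si^C$ on $\ol D_2$, by Harnack's inequality.
On $\partial D_R$ the Blaschke product has modulus at least $\prod_i\big|R-|z_i|\big|/6$, and the logarithm of this product has mean at least $-Cn$ over
$R\in[1,2]$. So $|B|\ge\si^{C'}$ on some such circle. Take $\ka$ small.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(1)}

The function $f^\be=\prod_\al(f^\al)^{b_\al}$ is continuous. Fix a compact set $K\subseteq U$ and a probe $\io$.
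Let $g_\al:=(f^\al)_\io$ and let $G_\al$ be the real polynomial from Lemma \ref{lem:approx}(i).
Replace $t$ by $t/8$ and multiply by a fixed positive constant, so that $|G_\al|\le1$ on $D_8$ and $|g_\al-G_\al|\le\de_0$ on $[-8,8]$,
with $\de_0>0$ negligible. By Lemma \ref{lem:approx}(ii) it suffices to show that $y:=\prod_\al g_\al^{b_\al}$ is approximable. Put
\[
  B:=\prod_{\al\in A}G_\al,\qquad V:=\{(\al\cdot\xi)_{\al\in A}:\xi\in\R^r\}\subseteq\R^A,\qquad b:=\min\{1,\min_\al b_\al\}.
\]
Note that $|B'|\le1$ on $D_2$.

\emph{Step 1: the logarithmic derivatives.} For a unit vector $c\in V^\perp$ consider the holomorphic function
\[
  W_c:=B\sum_\al c_\al\frac{G_\al'}{G_\al}.
\]
We claim that $|W_c(t)|\le C\de_0^{1/8}$ for $t\in[-4,4]$. Since $G_\al+\de_0\ge0$ on $[-8,8]$, Glaeser's inequality gives
$|G_\al'(t)|^2\le C(G_\al(t)+\de_0)$. Hence $|W_c(t)|\le C(|B(t)|+\de_0)^{1/2}$, which suffices if $|B(t)|\le\de_0^{1/4}$.
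Otherwise all $G_\al$ exceed $\frac12\de_0^{1/4}$ within distance $\de_0^{5/8}$ of $t$. On this interval $\sum c_\al\log g_\al$ is constant,
because $c\perp V$. So $u:=\sum c_\al\log G_\al$ is within $C\de_0^{3/4}$ of a constant there, and $|u''|\le C\de_0^{-1/2}$.
Taylor's formula gives $|u'(t)|\le C\de_0^{1/8}$, and the claim follows.

By the two-constants theorem $W_c$ is negligible on $D_2$. Choose $m\in\fS$, larger than the weights used to define the $G_\al$, such that
\[
  |W_c|\le\de^2\ \text{ on }D_2\quad\text{and}\quad\de_0\le\de,\qquad\text{where }\de:=h_m(\ep).
\]
By hypothesis, $\ta:=(\De_m(\ep)+\de)^{1/16}$ is negligible. If the first alternative of Lemma \ref{lem:circle} holds, then $y$ is negligible on $(-1,1)$ and
we approximate it by $0$. So assume the second alternative.

\emph{Step 2: the clusters of zeros.} By the coarea formula there is a regular value $\ta'\in[\ta/2,\ta]$ of $|B|$ on $D_R$ whose level set has length
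at most $C/\ta$. By the maximum principle, $D_R\cap\{|B|\le\ta'\}$ is a disjoint union of closed Jordan domains $U_j$ with smooth boundary, each of which
contains a zero $z_j$ of $B$. There are at most $\log(1/\ta)$ of them. Let $k_{j,\al}$ be the number of zeros of $G_\al$ in $U_j$ and
$k_j:=(k_{j,\al})_\al\in\N^A\setminus\{0\}$. By the argument principle,
\[
  |c\cdot k_j|=\frac1{2\pi}\Big|\int_{\partial U_j}\frac{W_c}{B}\,dz\Big|\le C\de^2\ta^{-2}\le\de
\]
for all unit vectors $c\in V^\perp$. Thus $\dist(k_j,V)\le\de$.

Suppose that $U_j$ meets $\R$. Then it is symmetric under conjugation, so $U_j\cap\R$ is an interval. All $G_\al$ are positive at its endpoints,
since $|G_\al|\ge\ta'>\de_0$ there. By symmetry the argument of $G_\al$ increases by $\pi k_{j,\al}$ along the upper half of $\partial U_j$.
Hence $k_j/2\in\N^A$.

Let $k$ be any $k_j$, or $k_j/2$ if $U_j$ meets $\R$. Put $|k|:=\max_\al k_\al\ge1$ and choose $\xi$ with $|\al\cdot\xi-k_\al|\le\de$ for all $\al$.
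Then $d_A(\xi)\le h_m(\ep)$ and $|\xi|_A\le2|k|$. One of the $G_\al$ has at least $|k|$ zeros in $D_8$, so Lemma \ref{lem:approx}(i) gives
$\ta\le\sup_{D_8}|B|\le Ch_m(\ep,|k|)$. By \eqref{eq:square}, $\ta^2\le Ch_m(\ep,|\xi|_A)$. Therefore
\begin{equation}\label{eq:monodromy}
  \Big\|\sum_\al b_\al k_\al\Big\|\le\|\be\cdot\xi\|+C\de\le C\De_m(\ep)\ta^{-2}+C\de\le C\ta^{14}.
\end{equation}

\emph{Step 3: a single-valued branch.} Let $e_j$ be the difference between $\sum_\al b_\al k_{j,\al}$ and the nearest integer, so that $|e_j|\le C\ta^{14}$.
On the connected set $\Om:=\ol D_R\setminus\bigcup_jU_j$ define
\[
  F_0(z):=\exp\Big(\sum_\al b_\al\log G_\al(z)-\sum_je_j\log(z-z_j)\Big),
\]
starting from the principal values at $z=R$, where all $G_\al$ are positive. Around each $U_j$ the exponent changes by an element of $2\pi i\Z$.
So $F_0$ is single-valued and holomorphic. Since $\ta'\le|z-z_j|\le4$ on $\Om$, we have $|F_0|\le2|B|^b$.

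Let $t\in\Om$ be real. Join $R$ to $t$ along the real axis, passing over each $U_j$ on the way along the upper half of its boundary.
This path has length at most $C/\ta$, so $|\log(z-z_j)|\le C\ta^{-2}$ on it. Along the path, $\sum b_\al\arg G_\al$ increases by
$2\pi\sum_\al b_\al k_{j,\al}/2$ for each $U_j$ passed. By \eqref{eq:monodromy},
\[
  F_0(t)=\prod_\al G_\al(t)^{b_\al}\,(1+O(\ta)).
\]
Thus $F_0-y$ is negligible on $\Om\cap\R$.

\emph{Step 4: filling in the clusters.} Let $\zeta$ be a smooth function which vanishes on $[0,3/2]$ and equals $1$ on $[2,\infty)$.
Put $F_1:=\zeta(|B|/\ta)F_0$, extended by $0$ to $D_R$. At real points where $|B|<2\ta$, both $F_1$ and $y$ are $O(\ta^b)$.
So $F_1-y$ is negligible on $(-1,1)$. The derivative $\ol\partial F_1$ vanishes outside $E:=D_R\cap\{|B|<2\ta\}$ and is bounded by $C\ta^{b-1}|B'|$ on $E$.
By Rouch\'e's theorem, $B$ takes each value in $D_{2\ta}$ at most $\log(1/\ta)$ times in $D_R$. Hence, for $q>2$,
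\[
  \int_E|B'|^q\le\int_E|B'|^2\le4\pi\ta^2\log(1/\ta).
\]
If $q$ is fixed close enough to $2$, then $\|\ol\partial F_1\|_{L^q(D_R)}\le C\ta^{b/2}$. By H\"older's inequality, the Cauchy transform $F_2$ of
$\mathbf 1_{D_R}\ol\partial F_1$ is bounded by $C\ta^{b/2}$ on $D_R$. So $F_1-F_2$ is holomorphic and uniformly bounded on $D_1$, and it approximates $y$
with negligible error. \qed

\subsection{Proof of Theorem \ref{thm:main}(2)}

We first construct a flat function all of whose powers are of class $\cC$.

\begin{lemma}\label{lem:flat}
Let $\cC$ be non-quasianalytic. There are $t_0>0$ and $\chi:(-\infty,t_0)\to[0,1]$, zero for $t\le0$ and positive and real analytic for $t>0$,
such that $\chi^a\in\cC$ for all $a>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:weights} and the Denjoy--Carleman theorem there is $m\in\fS$ with $\sum_{k\ge1}k^{-1}m_k^{-1/k}<\infty$. Equivalently,
$\sum_j1/\mu_j<\infty$, where $\mu_j:=(m_{2^j})^{1/2^j}$. The function
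\[
  T(u):=\sum_{j\ge0}\frac1{\mu_j}\,\frac{2^j}{u+2^j}
\]
decreases to $0$ as $u\to\infty$. Put $t_0:=T(1)$ and $\chi(T(u)):=e^{-u}$ for $u>1$.

For complex $w$ with $|w-u|\le u/2$ we have $\operatorname{Re}(-T'(w))\ge\frac29|T'(u)|$. So $T$ is injective on this disc, and its image contains the disc of radius
$u|T'(u)|/9$ about $T(u)$. There $\chi^a$ is holomorphic and bounded by $e^{-au/2}$. Given $k\ge1$, choose $j$ with $2^j\le\min\{u,k\}<2^{j+1}$.
Then $u|T'(u)|\ge2^j/(4u\mu_j)$ and $\mu_j\le m_k^{1/k}$. The Cauchy estimates yield
\[
  \frac{|(\chi^a)^{(k)}(T(u))|}{k!}\le e^{-au/2}C^km_k\max\{1,u/k\}^k\le C_a^km_ke^{-au/4}.\qedhere
\]
\end{proof}

Suppose that $\De_m$ is not negligible. By Lemma \ref{lem:negl}(ii) there are $\ep_j\to0$ and $\xi_j$ with $d_A(\xi_j)\le h_m(\ep_j)$ such that
\[
  \si_j:=h_m(\ep_j,s_j)\,\|\be\cdot\xi_j\|,\qquad s_j:=\lceil|\xi_j|_A\rceil,
\]
satisfies
\begin{equation}\label{eq:large}
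  \si_j>\de(\ep_j)\quad\text{for every negligible }\de\text{ and all large }j.
\end{equation}
Since $\be\cdot\xi_j\ge-Ch_m(\ep_j)$, this forces $s_j\ge1$ and $0\le\be\cdot\xi_j\le Cs_j$ for large $j$. Put
\[
  r_j:=m_{s_j-1}/m_{s_j}\le1,\qquad a_j:=h_m(r_j)=m_{s_j}r_j^{s_j}.
\]
If $r_j\le C\ep_j$ with $C\ge1$, then $\si_j\le h_m(C\ep_j,s_j)=h_m(C\ep_j)$. So \eqref{eq:large} implies $\ep_j/r_j\to0$, and we may assume $6\ep_j\le r_j$. Also
\begin{equation}\label{eq:sigma}
  \si_j\le a_j(\ep_j/r_j)^{s_j}\,\|\be\cdot\xi_j\|.
\end{equation}

Define $f_j:\R\to(0,\infty)^r$ by
\[
  f_{j,i}:=a_jQ_j^{\xi_{j,i}},\qquad Q_j(t):=\frac{t^2+\ep_j^2}{t^2+r_j^2}.
\]
Let $\al\in A$, put $|\al|:=\sum_i\al_i>0$, and write $\al\cdot\xi_j=k+e$ with $k\in\N$ and $|e|\le h_m(\ep_j)$. Then
\[
  f_j^\al=a_j^{|\al|}Q_j^k+a_j^{|\al|}Q_j^k\,(Q_j^e-1).
\]
In the strip $|\operatorname{Im}z|\le r_j/2$ we have $|Q_j|\le1$, so the first term is holomorphic and bounded by $h_m(r_j)^{|\al|}$ there.
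In the strip $|\operatorname{Im}z|\le\ep_j/2$ the function $\log Q_j$ is holomorphic and $O(\log(1/\ep_j))$, so the second term is
$O(h_m(\ep_j)\log(1/\ep_j))$ there. By the Cauchy estimates and Lemma \ref{lem:negl}(i), the sequence $\sup_j\sup_\R|(f_j^\al)^{(n)}|/n!$, $n\in\N$, is $\cC$-bounded.

Choose disjoint intervals $I_l=[t_l-d_l,t_l+d_l]\subseteq(0,t_0/2)$ which tend to $0$, and put $\chi_l(t):=\chi(d_l+t)\chi(d_l-t)$.
Choose an increasing sequence $j=j(l)$ such that $\chi_l$ is holomorphic on $D_{4\ep_j}$ and satisfies $\ep_j\le|\chi_l|\le1$ there. Set
\[
  f(t):=\chi_l(t-t_l)\,f_{j(l)}(t-t_l)\quad\text{on }I_l,
\]
and $f:=0$ elsewhere. For $\al\in A$ the pieces of $f^\al$ are flat at the endpoints of the $I_l$, and their derivatives obey bounds of class $\cC$
uniformly in $l$. Hence $f^\al\in\cC$.

Assume that $f^\be$ is of class $\cC$ near $0$. Let $l$ be large, $j=j(l)$, and
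\[
  y(z):=f^\be(t_l+\ep_jz)=\big(a_j\chi_l(\ep_jz)\big)^{|\be|}Q_j(\ep_jz)^{\be\cdot\xi_j},\qquad z\in[-3,3].
\]
By Lemma \ref{lem:approx}(i) there are polynomials $Y$, bounded on $D_3$ uniformly in $l$, with $|y-Y|\le\de(\ep_j)$ on $[-3,3]$ for a negligible $\de$.
Slit the upper half of $D_3$ along the ray $i+[0,\infty)$, or along the ray $i-[0,\infty)$. To these two fixed domains $y$ has holomorphic extensions $y_+$ and $y_-$,
both bounded by $1$. By the two-constants theorem $y_\pm(2i)-Y(2i)$ are negligible, and hence so is $y_+(2i)-y_-(2i)$.
But the quotient of these two values is $e^{\pm2\pi i\be\cdot\xi_j}$, and $|Q_j(2i\ep_j)|\ge(\ep_j/r_j)^2$. By \eqref{eq:sigma},
\[
  |y_+(2i)-y_-(2i)|\ge(a_j\ep_j)^{|\be|}(\ep_j/r_j)^{2\be\cdot\xi_j}\,\|\be\cdot\xi_j\|\ge\ep_j^{|\be|}\si_j^C .
\]
This contradicts \eqref{eq:large}. \qed

\subsection{Proof of Proposition \ref{prop:explicit} and Corollary \ref{cor:powers}}

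\begin{proof}[Proof of Proposition \ref{prop:explicit}]
If $d_A(\xi)=0$, then $\De_m(\ep)\ge\ep^{|\xi|_A}\|\be\cdot\xi\|$. So subordination implies (K).
Conversely, assume (K) and fix $k$. If $|\xi|_A>k$, then $h_m(\ep,|\xi|_A)\le m_k\ep^k$. If $|\xi|_A\le k$ and $d_A(\xi)$ is small enough, then the point of $\N^A$ nearest to
$(\al\cdot\xi)_\al$ lies in $V$, since only finitely many points can occur. By (K), $\|\be\cdot\xi\|\le Cd_A(\xi)$. Hence $\De_m=O(\ep^k)$ for all $k$, which is
$C^\infty$-subordination.

For every weight, $h_m(\ep,k)\le\max\{2^{-k},h_m(2\ep)\}$, as one sees by comparing $k$ with $\Ga_m(2\ep)$.
If $m_k\le e^{ak^2}$, then $m_k\ep^k\le e^{-k^2}$ for $k\le\log(1/\ep)/(a+1)$, so that $h_m(\ep,k)\le\max\{e^{-k^2},e^{-c\log^2\ep}\}$ for some $c>0$.
Now $(\mathrm L_\nu)$ gives $(2^{-|\xi|_A^\nu}\|\be\cdot\xi\|)^{C'}\le Cd_A(\xi)$ for some $C'$. So $(\mathrm L_1)$ implies subordination for every class, and $(\mathrm L_2)$
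implies it for $\cE^{\{\fQ\}}$.

It remains to prove the two converses. For the Gevrey classes of order $s$ let $\nu=1$ and $E(\ep):=\ep^{-1/(s-1)}$; for $\cE^{\{\fQ\}}$ let $\nu=2$ and $E(\ep):=\log^2\ep$.
Negligible then means $O(e^{-cE(\ep)})$ for some $c>0$ in the Roumieu case, and for all $c>0$ in the Beurling case.
Suppose that $(\mathrm L_\nu)$ fails for $C=j$ at $\xi_j$, for each $j\ge3$. Then
\[
  d_A(\xi_j)\le j^{-\ell_j},\qquad\text{where }\ \ell_j:=1+|\xi_j|_A^\nu+\log(1/\|\be\cdot\xi_j\|).
\]
Put $L_j:=\sqrt{\log j}$ and define $\ep_j\to0$ by $E(\ep_j)=L_j\ell_j$. Then $d_A(\xi_j)\le e^{-L_jE(\ep_j)}\le h_m(\ep_j)$ for some $m\in\fS$ and all large $j$,
while $\|\be\cdot\xi_j\|\ge e^{-\ell_j}=e^{-o(E(\ep_j))}$. Let $s_j:=\lceil|\xi_j|_A\rceil$. It suffices to show that $h_m(\ep_j,s_j)\ge e^{-o(E(\ep_j))}$, after enlarging $m$.

For $\nu=2$ this follows from $h_m(\ep_j,s_j)\ge\ep_j^{s_j}$ and $s_j\le2\sqrt{\ell_j}$. For $\nu=1$ we have $s_j\le\ell_j$. Choose $\varrho_k\to\infty$ such that $\varrho_k\le L_j$ whenever
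$k\le s_j$. By Lemma \ref{lem:weights} we may assume $m_k\ge c\,(k!/\varrho_k^k)^{s-1}$. For $1\le k\le s_j$ we get
\[
  -\log(m_k\ep_j^k)\le C+Ck\log(eL_j^2\ell_j/k)\le C'\ell_j\log(eL_j^2)=o(E(\ep_j)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:powers}]
Let $X:=\{\al>0:f^\al\in C^\infty\}$. By Theorem \ref{thm:main}, $X$ contains the positive part of $\ol{\Z A}$ for each finite $A\subseteq X$. So $X$ is the positive part of a group,
and only the case of a dense group in which all ratios are rational remains. We may then assume $1\in X$. Fix $\be>0$ and $k\ge1$. Since $X$ is dense, it contains $1/q$ for
arbitrarily large integers $q$. Let $q>k/\be$. Then $f^\be=(f^{1/q})^{q\be}$ is of class $C^k$. Hence $\be\in X$.

Now let $A=\{1,\theta\}$, so that $\ol{\Z A}=\R$. If $\|k\theta\|\ge e^{-Ck^\nu}$ for $k\ge1$, then $d_A(\xi)\ge c\min\{|\xi|,e^{-C'|\xi|^\nu}\}$, and $(\mathrm L_\nu)$ holds for every $\be$.
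Otherwise there are $k_j\to\infty$ with $\|k_j\theta\|\le e^{-jk_j^\nu}$. The sets $\{\be\in(0,1):\|\be k_j\|\ge1/4\}$ have measure $1/2$, so some $\be$ lies in infinitely many of them.
For this $\be$ condition $(\mathrm L_\nu)$ fails. Now apply Theorem \ref{thm:main} and Proposition \ref{prop:explicit}.
\end{proof}

\section{Non-analytic nonlinear conditions}\label{sec:germs}

In this section we use the following theorem, due to \cite{Joris,DKP} for $C^\infty$ and to \cite[Theorem 1.1]{NRS2} for the other admissible classes:
\begin{equation}\label{eq:Joris}
  \text{if }y:U\to\C\text{ and }y^j,y^{j+1}\in\cC\text{ for some integer }j\ge1,\text{ then }y\in\cC .
\end{equation}

\subsection{Splitting into monomials}

Two observations replace the algebraic identity of \cite{JP} and the use of Borel's lemma. First, on a probe of length $\ep$ either $|f|$ is much larger than $\ep$,
and extracting roots is harmless, or $|f|\le C\ep$, and the flat part of $\Ph$ is negligible. Second, integration against $d(f^p)$ preserves regularity and separates the exponents.

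\begin{proposition}\label{prop:split}
Let $\vh$ be a component of a germ of type \textup{(a)} or \textup{(b)}, with expansion $\sum_{\ga\in S}a_\ga t^\ga$, where $a_\ga\ne0$.
Let $f$ be a continuous germ with $f(0)=0$ and $g:=f^p\in\cC$.
\begin{enumerate}
\item Suppose that $\cC=C^\infty$ or that $f$ is of class $C^p$. If $\vh\circ f\in\cC$, then $f^\ga\in\cC$ for all $\ga\in S$.
\item Suppose that $f\ge0$ is of class $C^p$. If $f^\ga\in\cC$ for all $\ga\in S$, then $\vh\circ f\in\cC$.
\end{enumerate}
\end{proposition}

\begin{proof}
The set $S$ meets only finitely many classes modulo $p\Z$. Let $A$ consist of the least elements of $S$ in these classes, and let $N$ be the cardinality of $A$.
We consider probes $\io=(x,v,\ep)$ with $x$ in a small closed ball about $0$.
Put $\eta:=\ep$ if $f$ is of class $C^p$, and $\eta:=\ep^{1/p}$ otherwise. In both cases $h_m(\eta)$ is negligible for each $m\in\fS$.

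Let $G$ be the polynomial of Lemma \ref{lem:approx}(i) for $g_\io$. Then
\begin{equation}\label{eq:osc}
  |G-g(x)|\le C\eta\,(|f(x)|+\eta)^{p-1}\quad\text{on }D_1,
\end{equation}
and the same holds for $g_\io$ on $[-1,1]$. For $\eta=\ep^{1/p}$ this follows from $|G-g(x)|\le C\ep$. For $\eta=\ep$ it follows from
$|d_v^jg(x)|\le C|f(x)|^{p-j}$, $j<p$, since the terms of $G$ of degree $\ge p$ add up to $O(\ep^p)$. Fix a large constant $L$.

\emph{Probes with $|f(x)|\ge L\eta$.} By \eqref{eq:osc}, $G/g(x)$ and $g_\io/g(x)$ differ from $1$ by at most $C\eta/|f(x)|\le1/2$.
By continuity, $f_\io=f(x)(g_\io/g(x))^{1/p}$ with the principal root. As $|g(x)|\ge\eta^p$, each power $f_\io^\ga$ with $\ga\ge0$ (an integer in case (a)) is approximated by
$f(x)^\ga(G/g(x))^{\ga/p}$.

In the situation of (2), $f_\io$ and its approximant stay within $C\ep$ of $f(x)$. Given $\psi\in\cC$, apply Lemma \ref{lem:approx}(i) to $\psi$ on the interval of radius $2C\ep$ about $f(x)$,
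and substitute the approximant of $f_\io$ into the resulting polynomial. This shows that $\psi\circ f_\io$ is approximable. Hence so is $\vh\circ f_\io$.

\emph{Probes with $|f(x)|<L\eta$.} By \eqref{eq:osc} there is $L'\ge1$ with $|f_\io|\le L'\eta$ on $[-1,1]$ and $|G|\le(L'\eta)^p$ on $D_1$.
Write $\vh=\sum_it^{\theta_i}\psi_i(t)$ with $\psi_i\in\cC$; in case (a) there is one term, with $\theta_i=0$. Let $n\in\fS$ satisfy $|d_v^k\psi_i|\le Ck!\,n_k$ near $0$.
Then $|a_\ga|\le Cn_{\lfloor\ga\rfloor}$. Fix an integer $k_0\ge0$ exceeding the elements of $A$, and $m\in\fS$ with $(2L')^kn_{k+k_0}=O(m_k)$. Put $\Ga:=\Ga_m(\eta)$ and
\[
  \vh_\eta(t):=\sum_{\ga<\Ga}a_\ga t^\ga .
\]
Taylor's formula for $\psi_i$, with remainder of order $\lceil\Ga-\theta_i\rceil$, gives
\begin{equation}\label{eq:trunc}
  |\vh(t)-\vh_\eta(t)|\le Cn_\Ga(L'\eta)^\Ga\le Ch_m(\eta),\qquad|t|\le L'\eta .
\end{equation}
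Set $a_\ga:=0$ for $\ga\notin S$. For $\al\in A$ and $l\ge1$ with $\al+pl<\Ga$ we have
\[
  |a_{\al+pl}|(L'\eta)^{pl}\le C2^{-l}m_{pl}\eta^{pl}\le C2^{-l}\eta .
\]
Consider the polynomials
\[
  c_{0\al}(w):=\sum_{\al+pl<\Ga}a_{\al+pl}w^l,\qquad
  c_{k\al}(w):=\sum_{\al+pl<\Ga}\frac{a_{\al+pl}}{\al+pl+pk}\,w^l\quad(1\le k\le N),
\]
where the sums run over $l\ge0$. On the disc $|w|\le(L'\eta)^p$ they differ from their values at $0$ by $O(\eta)$, and their derivatives are $O(\eta^{-p})$.
So $c_{k\al}\circ g_\io$ is approximated by $c_{k\al}\circ G$.

In the situation of (2), the identity $\vh_\eta\circ f_\io=\sum_{\al\in A}f_\io^\al\cdot c_{0\al}\circ g_\io$ and \eqref{eq:trunc} show that $\vh\circ f_\io$ is approximable.
Together with the first case and Lemma \ref{lem:approx}(ii), this proves (2).

In the situation of (1), $\vh_\eta\circ f_\io$ is approximable by \eqref{eq:trunc}. For $1\le k\le N$ the function
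\[
  y_k:=\sum_{\ga<\Ga}\frac{a_\ga}{\ga+pk}\,f_\io^{\ga}g_\io^k
  \qquad\text{has the derivative}\qquad
  y_k'=\frac1p\,(\vh_\eta\circ f_\io)\,g_\io^{k-1}g_\io' .
\]
Off the zeros of $f_\io$ this is the chain rule. At the zeros both sides vanish, because $f_\io^\ga$ is continuous and $g_\io$ is differentiable.
Since the partial derivatives of $g$ are of class $\cC$, the family $y_k'$ is approximable. Hence so are $y_k$ and
\[
  g_\io^{N-k}y_k=\sum_{\al\in A}f_\io^{\al+pN}\cdot c_{k\al}\circ g_\io,\qquad1\le k\le N .
\]
On $D_1$ the matrix $(c_{k\al}\circ G)$ is within $O(\eta)$ of the constant matrix $(a_\al/(\al+pk))$, which is invertible by Cauchy's determinant formula.
Solving the system, we find that $f_\io^{\al+pN}$ is approximable for each $\al\in A$. Together with the first case and Lemma \ref{lem:approx}(ii), this gives $f^{\al+pN}\in\cC$.

In case (b), Theorem \ref{thm:main}(1) yields $f^\al\in\cC$, since $\al$ is in the group generated by $p$ and $\al+pN$. In case (a) we apply \eqref{eq:Joris} to
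$(f^\al)^{pN}=g^{\al N}$ and $(f^\al)^{pN+1}=f^{\al+pN}g^{(\al-1)N}$. Every other $f^\ga$ with $\ga\in S$ is of the form $f^\al g^l$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:germs}}

For type (a), $\gcd S=1$ means $1\in\ol{\Z S}$. By Proposition \ref{prop:explicit}, each of the conditions in the theorem thus implies $1\in\ol{\Z S}$.

Suppose first that $1\notin\ol{\Z S}$. Then $\Z S=a\Z$ with $a>0$ and $1/a\notin\N$. Choose $\xi>p$ in $a^{-1}\N\setminus\N$ and let $f(t):=|t|^{2\xi}$.
Then $f$ is of class $C^p$ but not smooth, and $f^\ga$ is a polynomial for each $\ga\in S$. By Proposition \ref{prop:split}(2), $\Ph\circ f\in\cC$. So $\Ph$ does not detect $\cC$.

Now suppose that $1\in\ol{\Z S}$, and let $\Ph\circ f\in\cC$. Proposition \ref{prop:split}(1), applied to the class $C^\infty$, shows that $f^\ga$ is smooth for all $\ga\in S$.
Hence $f$ is smooth. For type (b) this is Theorem \ref{thm:main}(1). For type (a) it follows from \eqref{eq:Joris}, since the semigroup generated by $S$ contains two consecutive integers.
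We may now apply Proposition \ref{prop:split}(1) to the class $\cC$ and obtain $f^\ga\in\cC$ for all $\ga\in S$.

For type (a), \eqref{eq:Joris} gives $f\in\cC$. For type (b), Theorem \ref{thm:main}(1) gives $f\in\cC$ if $1$ is $\cC$-subordinate to $A$, in particular if $\Z S$ is discrete.
If $\Z S$ is dense, then all positive powers of $f$ are smooth, so $f^p$ is flat at $0$. If $\cC$ is quasianalytic, this forces $f=0$.

Finally, let $\cC$ be non-quasianalytic, let $1\in\ol{\Z S}$, and suppose that $1$ is not $\cC$-subordinate to $A$. Theorem \ref{thm:main}(2) provides a germ $f\ge0$ with $f(0)=0$, $f\notin\cC$,
and $f^\al\in\cC$ for $\al\in A$. By Theorem \ref{thm:main}(1), $f$ is smooth and $f^\ga\in\cC$ for all $\ga\in S\subseteq\Z A$. By Proposition \ref{prop:split}(2), $\Ph\circ f\in\cC$.
So $\Ph$ does not detect $\cC$. \qed

\section{On o-minimal curves}\label{sec:omin}

For $\cC=C^\infty$ no expansion of $\Ph$ is needed. In this section \emph{definable} refers to an arbitrary o-minimal expansion of the real field. We use the following facts \cite{vdD}.
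A definable subset of $(0,1)$ which accumulates at $0$ contains an interval $(0,t_1)$. For each $k$, a definable function on $(0,1)$ is monotone and of class $C^k$ on such an interval.
By l'H\^opital's rule, if $u$ is definable and $u=O(t^c)$ as $t\to0^+$ with $c>0$, then $u'=O(t^{c-1})$.

\begin{theorem}\label{thm:omin}
Let $\Ph:[0,t_0)\to\R^n$ be definable, continuous, and smooth on $(0,t_0)$, with $\Ph(0)=0$ and $\Ph_1(t)=t^p$ for a real $p>0$.
Let $f\ge0$ be a continuous germ at $0\in\R^d$ with $f(0)=0$.
\begin{enumerate}
\item Suppose that $\Ph$ has an asymptotic expansion in integer powers of $t^a$ for some $a>0$, and take $a$ maximal. Then $\Ph\circ f$ is smooth if and only if $f^a$ is smooth.
\item Suppose that there is no such $a$. If $\Ph\circ f$ is smooth, then $f^\be$ is smooth for every $\be>0$. The converse holds if $\Ph=O(t^c)$ for some $c>0$.
\end{enumerate}
\end{theorem}

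After an affine change of coordinates, a definable half-branch which is smooth off its endpoint has such a parametrization with $p=1$ and $\Ph=O(t)$. So only two smooth structures
(subset diffeologies, cf.\ \cite{KMW}) occur on these half-branches: that of the half-line, and that whose plots are the functions with all positive powers smooth.
For instance, if $f\ge0$ and $f\log f$ are smooth, then all positive powers of $f$ are smooth.

\begin{proof}
(1) Here $q:=p/a$ is an integer, and $\Psi(s):=\Ph(s^{1/a})$ is definable with an asymptotic expansion in integer powers of $s$. By l'H\^opital's rule the expansion can be differentiated, so $\Psi$
extends to a smooth germ with $\Psi_1(s)=s^q$. Its support has greatest common divisor $1$, as $a$ is maximal. Apply Theorem \ref{thm:germs}(1) to $\Psi$ and $f^a$.

(2) If $\Ph=O(t^c)$, then $\Ph(s^N)$ is of class $C^k$ for integers $N>k/c$. Substituting $s=f^{1/N}$ proves the converse.

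For the direct assertion put $g:=f^p$. Some component $\vh$ of $\Ph(t^{1/p})$ has the property that, for no integer $q\ge1$, $\vh(u^q)$ has an asymptotic expansion in integer powers of $u$.
By assumption $g$ and $\vh\circ g$ are smooth near a closed ball $K$ about $0$. We claim that for all $j\ge1$ and $0<\ka<1/j$ there is $C$ such that
\begin{equation}\label{eq:flat}
  |d_v^jg(x)|\le C\,g(x)^{1-j\ka}\qquad\text{if }x\in K,\ g(x)>0,\ |v|=1 .
\end{equation}
Given \eqref{eq:flat}, each derivative of $g^\be$ is $O(g^{\be/2})$ on $K\cap\{g>0\}$, so it extends continuously by $0$, and $g^\be$ is smooth.

Suppose that \eqref{eq:flat} fails. Then there is a sequence of pairs $(x,v)$ along which $r:=g(x)\to0$ and the coefficients $a_i:=d_v^ig(x)/i!$ satisfy $|a_j|\ge r^{1-j\ka}$.
Passing to a subsequence, we may assume that the limits $e_i:=\lim\log|a_i|/\log r\in[0,\infty]$ exist for all $i$. We have $e_0=1$ and $e_j\le1-j\ka$.
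So for $\ka/2<s<\ka$ the minimum $\min_i(e_i+is)$ is less than $1$, and it is attained only at indices $1\le i<2/\ka$. Choose a nondegenerate interval $[s_1,s_2]\subseteq(\ka/2,\ka)$ on which it is attained
at a single index $q$.

Let $N\ge4/\ka$ be an integer. Let $G$ and $H$ be the Taylor polynomials of degree $<N$ of $g(x+tv)$ and $\vh(g(x+tv))$ at $t=0$. The remainders are $O(r^{Ns_1})$ for $|t|\le r^{s_1}$.
On the annulus $r^{s_2}\le|z|\le r^{s_1}$,
\[
  G(z)=a_qz^q(1+o(1)),\qquad|a_qz^q|\ge r .
\]
Since $g\ge0$, we have $a_q>0$. The function $w(z):=G(z)^{1/q}=a_q^{1/q}z(1+o(1))$ is holomorphic on the annulus. Put
\[
  w_0:=r^{\,e_q/q+(s_1+s_2)/2},\qquad\varsigma:=(s_2-s_1)/4 ;
\]
these do not depend on $N$. By Rouch\'e's theorem, $w$ has a holomorphic inverse $z(w)$ on $w_0r^\varsigma\le|w|\le w_0r^{-\varsigma}$, which is positive for positive $w$. Since $H$ is bounded,
\[
  H(z(w))=\sum_{i\in\Z}c_iw^i,\qquad|c_i|w_0^i\le Cr^{|i|\varsigma}.
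\]
Let $u\in[w_0,2w_0]$. By the intermediate value theorem there is $t$ between $z(w_0/2)$ and $z(3w_0)$ with $g(x+tv)=u^q$, and then $|w(t)-u|\le Cr^{Ns_1/q}$. Hence
\[
  \psi(u):=\vh(u^q)=\sum_{i\in\Z}c_iu^i+O(r^{Ns_1/q}/w_0).
\]
Given $L\in\N$, we can therefore choose $N$ and $J$ such that, on $[w_0,2w_0]$, the function $u^J\psi(u)$ is within $O(w_0^{J+L+1})$ of a polynomial of degree at most $2J$.
Apply the mean value theorem for divided differences of order $2J+1$ at equally spaced points. Far enough along the sequence it gives a point of $[w_0,2w_0]$ at which
\[
  |(u^J\psi)^{(2J+1)}(u)|\le u^{L-J-1/2}.
\]
Since $w_0\to0$ and $\psi$ is definable, this inequality holds for all small $u>0$. Integrating $2J+1$ times, we see that $\psi$ is a Laurent polynomial up to $O(u^{L+1/2})$.
As $L$ is arbitrary and $\psi(u)\to0$, the function $\psi$ has an asymptotic expansion in positive integer powers of $u$. This contradicts the choice of $\vh$.
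\end{proof}

\begin{remark}
By Corollary \ref{cor:powers}, Theorem \ref{thm:omin}(2) fails in the Gevrey classes already for $\Ph(t)=(t,t^\theta)$ with suitable $\theta$. Our ultradifferentiable classification covers the germs
of types (a) and (b), whose exponents lie in finitely many classes modulo $\Z$. We do not treat general definable germs in ultradifferentiable classes.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AM}
I.~Amemiya and K.~Masuda, \emph{On Joris' theorem on differentiability of functions}, Kodai Math. J. \textbf{12} (1989), 92--97.

\bibitem{vdD}
L.~van den Dries, \emph{Tame topology and o-minimal structures}, London Math. Soc. Lecture Note Ser., vol.~248, Cambridge University Press, 1998.

\bibitem{DKP}
J.~Duncan, S.~G. Krantz, and H.~R. Parks, \emph{Nonlinear conditions for differentiability of functions}, J. Analyse Math. \textbf{45} (1985), 46--68.

\bibitem{Joris}
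H.~Joris, \emph{Une $\mathcal C^\infty$-application non-immersive qui poss\`ede la propri\'et\'e universelle des immersions}, Arch. Math. \textbf{39} (1982), 269--277.

\bibitem{JP}
H.~Joris and E.~Preissmann, \emph{Pseudo-immersions}, Ann. Inst. Fourier \textbf{37} (1987), no.~2, 195--221.

\bibitem{KMW}
Y.~Karshon, D.~Miyamoto, and J.~Watts, \emph{Diffeological submanifolds and their friends}, arXiv:2204.10381.

\bibitem{KS}
L.~Korobenko and E.~T. Sawyer, \emph{Sum of squares I: scalar functions}, arXiv:2107.12840.

\bibitem{NRS1}
D.~N. Nenning, A.~Rainer, and G.~Schindl, \emph{Nonlinear conditions for ultradifferentiability}, arXiv:2102.03871.

\bibitem{NRS2}
D.~N. Nenning, A.~Rainer, and G.~Schindl, \emph{Nonlinear conditions for ultradifferentiability: a uniform approach}, arXiv:2109.07795.

\bibitem{Rainer}
A.~Rainer, \emph{Arc-smooth functions and cuspidality of sets}, arXiv:2112.14163.

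\bibitem{RSH}
K.~Ray and J.~Schmidt-Hieber, \emph{A regularity class for the roots of non-negative functions}, arXiv:1510.09054.

\bibitem{Thilliez}
V.~Thilliez, \emph{Functions with ultradifferentiable powers}, arXiv:1909.00177.

\end{thebibliography}

\end{document}
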